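# Minimal Spin(N) Magnetic Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work classifies the unframed 3d $\mathcal N=4$ quivers with $\mathrm{SO}(2k)$ and $\mathrm{Sp}(k)$ nodes whose Coulomb branch is a cone with an isolated singularity. Beyond rank one there are exactly 37. They include the twenty magnetic quivers for Spin(2) and Spin(3) gauge theory given by Akhond, Bennett and Hanany, and eleven new ones reaching $a_{63}$ and $d_{32}$. Each Coulomb branch is identified as a variety: 36 are minimal nilpotent orbit closures of type $ADE$, and one is hypertoric. Exactly six quivers have a smooth conical Coulomb branch.

## 1 Introduction

The vacua of a strongly coupled theory are rarely visible from a Lagrangian. With eight supercharges, a magnetic quiver gives access to them by presenting the Higgs branch as a three-dimensional Coulomb branch. The elementary Higgsings then correspond to *minimal* quivers, whose Coulomb branches are isolated singularities.

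For unitary quivers, the minimal ones have been classified on the basis of the decay and fission conjecture [2, 3]. Less is known for orthosymplectic quivers [4]. For some time, the unframed examples were few and came mainly from the rank-one $E_n$ theories [5]. Akhond, Bennett and Hanany [1] recently obtained twenty from brane webs for Spin(2) and Spin(3) gauge theory with spinors. They identified the Coulomb branches by Hilbert series, in the largest cases to order $t^4$, and left the classification open.

This work gives the classification for a class containing all twenty. A quiver $Q$ is a connected graph without loops, in which node $i$ carries $D_{r_i}=\mathrm{SO}(2r_i)$ or $C_{r_i}=\mathrm{Sp}(r_i)$.

- Nodes $i\ne j$ are joined by $a_{ij}$ edges, each a half-hypermultiplet in the product of the defining representations. The number $a_{ij}$ must be even, unless the nodes have opposite types or one of them is $D_1$.
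- A $D_1$ node may carry $f_i$ hypermultiplets of charge 2. The U(1) nodes in Tables 2–4 of [1] are $D_1$ nodes in this notation.
- The gauge group $G$ is the product of the node groups modulo the diagonal $\mathbb Z_2$.

Call $Q$ *convergent* if every non-zero flux has dimension $\Delta>0$, so that its Coulomb branch $\mathcal C$ is a cone. Call it *minimal* if, in addition, the singular locus of $\mathcal C$ is exactly the vertex. A star with centre $Z$ is written $(Z;L_1,L_2,L_3)$, with its legs read outwards.

**Theorem.** *A convergent quiver has a smooth Coulomb branch if and only if it is one of the six quivers $\mathsf F_n$ in Table 1, and then $\mathcal C\cong\mathbb H^n$. A quiver is minimal if and only if it is a single $D_1$ node with $f\ge2$, for which $\mathcal C=\mathbb C^2/\mathbb Z_f$, or one of the 37 quivers in Table 2. The Coulomb branches of the latter are isomorphic to the varieties listed there.*

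| Name | Quiver |
|---|---|
| $\mathsf F_1$ | $D_1$ with $f=1$ |
| $\mathsf F_2$ | $D_1D_1$ |
| $\mathsf F_4$ | $(C_1;\ D_1,\ D_1,\ D_1)$ |
| $\mathsf F_8$ | $(D_2;\ C_1D_1,\ C_1D_1,\ C_1D_1)$ |
| $\mathsf F_{16}$ | $(D_3;\ C_2D_2C_1D_1,\ C_2D_2C_1D_1,\ C_1)$ |
| $\mathsf F_{32}$ | $(D_5;\ C_4D_4C_3D_3C_2D_2C_1D_1,\ C_3D_2,\ C_2)$ |

*Table 1. The free quivers.*

| Name | Quiver | $\mathcal C$ | Number |
|---|---|---|---|
| $\mathsf A(m,n)$, $n\ge2$ | Identify a $D_1$ of $\mathsf F_m$ with a $D_1$ of $\mathsf F_n$ | $a_{m+n-1}$ | 20 |
| $\mathsf D(m,n)$, $m\ge4$ | Delete a $D_1$ from each of $\mathsf F_m,\mathsf F_n$ and identify the two exposed $C_1$ nodes | $d_{(m+n)/2}$ | 10 |
| $\mathsf D(2,n)$, $n\ge8$ | Replace an end $C_1D_1$ of $\mathsf F_n$ by one $D_1$ | $d_{(2+n)/2}$ | 3 |
| $\mathsf E_6$ | $(C_2;\ L,\ L,\ D_1)$, $L=D_2C_1D_1$ | $e_6$ | 1 |
| $\mathsf E_7$ | $(D_3;\ L,\ L,\ C_1D_1)$, $L=C_2D_2C_1D_1$ | $e_7$ | 1 |
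| $\mathsf E_8$ | $(D_4;\ L,\ L,\ C_1)$, $L=C_3D_3C_2D_2C_1D_1$ | $e_8$ | 1 |
| $\mathsf Y$ | $D_1D_1$ with $f=1$ on both nodes | $\mathbb H^4/\!/\!/\mathrm U(1)^2$, see Section 4.4 | 1 |

*Table 2. The minimal quivers beyond rank one. Here $m\le n$ lie in $\{1,2,4,8,16,32\}$, and lower-case letters denote minimal nilpotent orbit closures.*

The theorem extends [1] in three ways. Firstly, the eleven quivers built from $\mathsf F_{32}$ appear to be new. They are magnetic quivers for Spin(2) with 33, 34, 36, 40, 48 and 64 spinors, and for Spin(3) with 17, 18, 20, 24 and 32 spinors. Secondly, the comparisons of Hilbert series become isomorphisms of varieties.

Thirdly, the list is complete. In particular, Spin(2) with $N_{\rm S}\ge2$ spinors has a magnetic quiver in this class exactly when $N_{\rm S}=2^a+2^b$ with $0\le a,b\le5$. This range is quoted for brane webs in [1], although the quivers given there use only exponents up to 4. Here it follows without branes or a five-dimensional fixed point.

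Section 2 derives necessary conditions for minimality, and Section 3 solves them. Section 4 determines the Coulomb branches of the solutions. Appendix A contains a calculation for balanced nodes.

**Inputs.** The derivation uses three standard properties of Coulomb branches, listed in Section 2. For full hypermultiplets they follow from [12]. For half-hypermultiplets they are the usual physical description and are taken as given; see [13, 14] for mathematical constructions. No subtraction or decay rule is assumed.

**Balanced Quivers.** Section 3.1 overlaps with Zhong's scan of fully balanced quivers [6]. That scan includes the reduction to three-legged stars and the two quivers called $\mathsf X_1,\mathsf X_2$ below. The product structure of $\mathcal C(\mathsf X_1)$ was proposed in [7]. The quiver $\mathsf F_{32}$ has the form expected for the mirror of the free $D_5$ fixture of [8], and no novelty is claimed for it alone.

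**Polymerisations.** The gluings in Table 2 are those used in [1], following [9]. Their interpretation as hyper-Kähler quotients is not needed below.

## 2 Orthosymplectic Quivers: Monopole Spectrum

Write $x=(x_{i,a})$ for the Cartan scalars and $W$ for the Weyl group. The three inputs are as follows.

**(I1) Monopole formula** [10, 12]. The Coulomb branch is an irreducible affine Poisson variety of quaternionic dimension $\operatorname{rank}G$, symplectic on its smooth locus. Its ring has a basis of dressed monopole operators, graded by $\Delta$ and by the topological charge in $\pi_1(G)$. The bracket lowers $\Delta$ by one.

**(I2) Abelianisation** [11, 12]. Every operator is a $W$-invariant combination of abelian monopoles $u_\lambda$, with coefficients rational in $x$. In Darboux coordinates $(p,x)$,
$$
u_\lambda\propto e^{\lambda\cdot p}\sqrt{R_\lambda},\qquad 
R_\lambda=\frac{\prod_{\text{hypers }w}w(x)^{|w(\lambda)|}}{\prod_{\alpha>0}\alpha(x)^{2|\alpha(\lambda)|}} ,
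$$
so that
$$
\{u_\lambda,g(x)\}=u_\lambda\,\partial_\lambda g,\qquad
\{u_\lambda,u_\nu\}=\tfrac12\left(\partial_\lambda\log R_\nu-\partial_\nu\log R_\lambda\right)u_\lambda u_\nu. \tag{2.1}
$$
The group $W$ permutes the $u_\lambda$. The bare monopole $V_\lambda$ is their sum over $W\lambda$, plus terms of lower flux that are absent for minuscule $\lambda$. Operators with flux only on a set $S$ of nodes come from the framed quiver $S$, with the neighbouring scalars as masses.

**(I3) Adjoint Higgsing** [11, 12]. Let $G_x$ be the centraliser of $x$ and $M_x$ the massless matter. Let $Z\subset G_x$ be a central torus acting trivially on $M_x$. Near the fibre over $x$, the variety $\mathcal C$ is locally a smooth factor times the Coulomb branch of the *residual theory* $(G_x/Z,M_x)$. One has a singular point over $x$ exactly when the other has one over the image of $x$.

A first consequence of (I1) is that a convergent theory of positive rank with no operator of $\Delta=\frac12$ is singular at its vertex. Indeed, all brackets vanish there.

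Set $\epsilon_i=-1$ at a $C$ node and $\epsilon_i=1+f_i$ at a $D$ node. For a vector $v$ of ranks, write $|v|=\sum_iv_i$ and define
$$
q(v)=\sum_iv_i^2-\sum_{i<j}a_{ij}v_iv_j,\qquad \Phi(v)=\epsilon\cdot v-q(v).
$$
Let $(v,w)=q(v+w)-q(v)-q(w)$, and let $e_i$ be the unit vectors. The balance of node $i$ is $b_i=\epsilon_i-(e_i,r)$.

Since $|y+z|+|y-z|=2\max(|y|,|z|)$, an edge contributes $\sum_{a,b}\max(|\lambda_{i,a}|,|\lambda_{j,b}|)$ to $\Delta(\lambda)$. A node contributes $\epsilon_i\sum_a|\lambda_{i,a}|-\sum_{a,b}\max(|\lambda_{i,a}|,|\lambda_{i,b}|)$. If $v_i(s)$ counts the entries with $|\lambda_{i,a}|>s$, it follows that
$$
\Delta(\lambda)=\int_0^\infty\delta(v(s))\,ds,\qquad
\delta(v)=\Phi(r)-\Phi(r-v)=b\cdot v+q(v). \tag{2.2}
$$
Thus $Q$ is convergent exactly when $\delta(v)\ge1$ for all $0<v\le r$. In that case $b_i=\delta(e_i)-1\ge0$, and the lowest operators can be listed.

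- **Integer lattice.** Here $\Delta$ is an integer. The operators with $\Delta=1$ are the scalars of the $D_1$ nodes, and the bare monopoles with $v_i$ entries $\pm1$ at node $i$, the rest zero, where $\delta(v)=1$. Each such $v$ gives $2^k$ operators, where $k$ counts the $D$ nodes with $v_i=r_i$.
- **Half-integer lattice.** Here $\Delta\in\frac12\Phi(r)+\mathbb Z_{\ge0}$. The minimum is attained exactly by the *spinor fluxes*, whose entries are all $\pm\frac12$. These are minuscule. They form $2^{n_D}$ Weyl orbits with distinct topological charges, where $n_D$ is the number of $D$ nodes.

**Proposition 1.** *Let $Q$ be convergent, with $\mathcal C$ smooth away from its vertex. Then*
$$
q(v)\ge1\quad\text{for all }0<v\le r. \tag{P}
$$
*Moreover, either $|r|=1$, or $Q=\mathsf Y$, or $\Phi(r)=q(r)+b\cdot r\le2$.*

*Proof.* Suppose that (P) fails, and take a minimal $v>0$ with $q(v)\le0$. Then $|v|\ge2$. Set $v_i$ scalars at node $i$ equal to 1, and make all others generic. The residual theory is the unitary quiver with group $\prod_i\mathrm U(v_i)/\mathrm U(1)$. If $w_k$ counts the entries of a flux exceeding $k$, its dimension is given by
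$$
2\Delta=\sum_{k\in\mathbb Z}\big[q(w_k)+q(v-w_k)-q(v)\big].
$$
By minimality, each term with $0<w_k<v$ is at least 2. The residual vertex is therefore singular. By (I3), $\mathcal C$ has a singular point with $x\neq0$, a contradiction.

Next, $\Phi(r')\le1$ for all $0\le r'<r$. Otherwise take a minimal $r'$ with $\Phi(r')\ge2$. Set $r'_i$ scalars at node $i$ to zero, and make the others generic. The residual theory is the quiver of ranks $r'$, possibly disconnected, modulo the diagonal $\mathbb Z_2$. By (2.2), all its non-zero fluxes have $\Delta\ge1$. This gives the same contradiction.

Finally, suppose that $\Phi=\Phi(r)\ge3$. Then $b_i=\Phi-\Phi(r-e_i)-1\ge\Phi-2$ for every $i$. Hence $\Phi\ge1+|r|(\Phi-2)$, that is,
$$
(|r|-1)(\Phi-2)\le1 .
$$
If $|r|>1$, this forces $|r|=2$, $q(r)=1$ and $b_i=1$. So there are two rank-one nodes, joined by one edge, with $\epsilon_i=2$. This is $\mathsf Y$. ∎

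## 3 Candidate Quivers

This section finds all quivers satisfying (P), $b\ge0$ and $q(r)+b\cdot r\le2$. Either all nodes are balanced and $q(r)\le2$, or $q(r)=1$ and a single node $o$ is unbalanced, with $r_o=b_o=1$.

Condition (P) forbids $r$ from dominating the null root of an affine subdiagram. In particular, the graph is a tree with simple edges.

**Lemma 2.** *Assume (P). Suppose that all nodes are balanced, except possibly a leaf $o$ with $b_o=1$ that is a $D_1$ attached to $C_2$ or a $C_1$ attached to $D_4$. Then $Q$ is $\mathsf F_1$, $\mathsf F_2$, or a three-legged star with alternating node types and all $f_i=0$.*

*Proof.* A balanced $D_1$ has $f_i+\sum_{j\sim i}r_j=1$. Outside $\mathsf F_1$ and $\mathsf F_2$, it is therefore a leaf attached to a $C_1$, and the types alternate.

A balanced $C_1$ has neighbours $(D_1,D_1,D_1)$, $(D_2,D_1)$ or $(D_3)$. The first case is $\mathsf F_4$. Otherwise no rank-one node is a branch node or lies between two branch nodes. A node of valency at least four, or two branch nodes, would then violate (P) through an affine $D$ diagram.

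It remains to exclude chains. Label $D_k$ by $2k$ and $C_k$ by $2k+1$. Extend each balanced leaf by a rank-zero node of the opposite type, with label 0 or 1. Balance at a bivalent node says that its label is the mean of the neighbouring labels. The labels increase inwards from every end, so they cannot form a single arithmetic progression. ∎

Let $N$ be the label of the centre. Along the legs, the labels decrease in odd steps $d_1,d_2,d_3$. Write $M$ for the odd member of $\{N,N-1\}$ and $M+\eta$ for the even member, so that $\eta=1$ for a $D$ centre and $\eta=-1$ for a $C$ centre. Balance at the centre reads
$$
d_1+d_2+d_3=M. \tag{3.1}
$$
A fully balanced leg ends at label 0 or 1. Its step therefore satisfies
$$
\ell_jd_j\in\{N,N-1\}\quad\text{for an integer }\ell_j\ge2. \tag{3.2}
$$

### 3.1 Balanced Theories and Spin(0)

Suppose that all nodes are balanced, so that $2q(r)=\epsilon\cdot r$. Order the steps as $d_1\le d_2\le d_3$.

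If all steps equal $d$, then $N=3d$ or $3d+1$. For $d=1$ this gives $\mathsf F_4$ and $\mathsf F_8$. For $d\ge3$, the centre has rank at least 4 and each leg has ranks at least $(3,1)$. This dominates the null root of $\widehat E_6$.

Otherwise $M/3<d_3<M$, so $d_3$ does not divide $M$. The quotient $(M+\eta)/d_3$ is even and less than 4. Hence
$$
M+\eta=2d_3,\qquad d_1+d_2=d_3-\eta .
$$
There are three cases.

1. **$d_2=d_3=d$.** Then $d_1=1$, $N=2d+1$ and $q(r)=(d+1)/2$. Since $d\ge3$, only $d=3$ survives. Call it $\mathsf X_1$.
2. **$d_2=1$.** Then $d_3=3$ and $N=6$. This is $\mathsf F_{16}$.
3. **$3\le d_2<d_3$.** Since $d_3\le2d_2+1<3d_2$, the odd number $d_2$ does not divide $2d_3$. It therefore divides $M$, and $2d_2<M<5d_2$ gives $M=3d_2$. Solving,
$$
d_2=2d_1+\eta,\qquad d_3=3d_1+2\eta,\qquad M=6d_1+3\eta .
$$
By (3.2), $d_1$ divides 3 or 4. The steps $(1,3,5)$ with $N=10$ give $\mathsf F_{32}$. The steps $(3,5,7)$ with $N=15$ give a quiver $\mathsf X_2$. The steps $(3,7,11)$ with $N=22$ give $q(r)=0$, which violates (P).

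The balanced candidates are thus the six $\mathsf F_n$, which have $q(r)=1$, and two quivers with $q(r)=2$:
$$
\mathsf X_1=(C_3;\ D_3C_2D_2C_1D_1,\ D_2,\ D_2),\qquad
\mathsf X_2=(C_7;\ D_6C_4D_3C_1,\ D_5C_2,\ D_4).
$$

### 3.2 Spin(2), Spin(3) and Exceptional Theories

Now let $o$ be the unbalanced node. If two quivers are glued along a rank-one node $i$, then
$$
q(v)=q(v')+q(v'')-v_i. \tag{3.3}
$$
Hence the glued quiver satisfies (P) with $q(r)=1$ exactly when both pieces do. In particular, a rank-one leaf can be added to, or removed from, a rank-one node without changing these conditions.

**The case $o=D_1$.** Here $f_o+\sum_{j\sim o}r_j=2$.

- If $o$ has no neighbour of rank two, then $Q$ splits at $o$ into two balanced pieces, each charge-2 hypermultiplet counting as $\mathsf F_1$. This gives $\mathsf A(m,n)$.
- If the neighbour is $D_2$, replacing $o$ by $C_1D_1$ gives a balanced quiver. Thus $Q=\mathsf D(2,n)$.
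- If the neighbour is $C_2$, Lemma 2 applies. The leg ending at $o$ has step 3, and $N\equiv2\pmod 3$.

**The case $o=C_1$.** Here the neighbouring ranks sum to 4.

- For ranks $(1,1,1,1)$, $(1,1,2)$ or $(2,2)$, divide the neighbours into two groups of total rank 2. Each side, together with $o$ and a new $D_1$ leaf, is balanced. This gives $\mathsf D(m,n)$ with $m\ge4$.
- For ranks $(1,3)$, removing the $D_1$ leaf leaves a free quiver with a $C_1$ leaf. That quiver is $\mathsf F_{16}$, so $Q=\mathsf E_7$.
- For rank 4, Lemma 2 applies. The leg ending at $o$ has step 5, and $N\equiv3\pmod5$.

In the two cases covered by Lemma 2, let $d\in\{3,5\}$ be the step of the leg ending at $o$. The other two steps obey (3.2) and sum to $M-d$. They cannot both have $\ell=2$, since their sum would then be $M+\eta$.

For $d=3$, the congruence excludes $\ell=3$. So $N-4\le N/2+N/4$, and $N\le16$. For $d=5$, one has $N-6\le N/2+N/3$, and $N\le36$. The possibilities are:

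| $d$ | $N$ | Required sum | Steps allowed by (3.2) |
|---|---|---|---|
| 3 | 5 | 2 | 1 |
| 3 | 8 | 4 | 1 |
| 3 | 11 | 8 | 1, 5 |
| 3 | 14 | 10 | 1, 7 |
| 5 | 8 | 2 | 1 |
| 5 | 13 | 8 | 1, 3 |
| 5 | 18 | 12 | 1, 3, 9 |
| 5 | 23 | 18 | 1, 11 |
| 5 | 28 | 22 | 1, 3, 7, 9 |
| 5 | 33 | 28 | 1, 3, 11 |

Solutions exist only for $(d,N)=(3,5)$, $(5,8)$ and $(5,18)$. The first two are $\mathsf E_6$ and $\mathsf E_8$. The third is $(D_9;\ C_6D_4C_1,\ C_7D_6C_4D_3C_1,\ C_4)$, which dominates the null root of $\widehat E_7$.

### 3.3 Convergence

Conversely, all quivers in Tables 1 and 2 satisfy (P). To see this, let $v$ be a minimal vector with $q(v)\le0$ on a tree. Since $q(v-e_i)\ge1$, one has $(v,e_i)\le q(v)$ on the support of $v$. Summing gives $2q(v)\le|v|q(v)$. As $|v|\ge3$, this forces $q(v)=0$ and $(v,e_i)=0$ on the support. So $v$ is an affine null root.

On a three-legged star, such a root has an entry at least 3 at the centre and at least 2 at each neighbour. This is impossible in $\mathsf F_4,\mathsf F_8,\mathsf F_{16},\mathsf E_6$ and $\mathsf E_8$. The only affine subdiagram of $\mathsf F_{32}$ is $\widehat E_8$, which needs central rank 6. The graphs of $\mathsf F_1,\mathsf F_2,\mathsf Y,\mathsf X_1$ and $\mathsf X_2$ are finite Dynkin diagrams. The other cases follow from (3.3).

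Since $b\ge0$, all these quivers are convergent by (2.2).

## 4 Coulomb Branches and Nilpotent Orbits

The identifications rest on two lemmas. The first shows that the lowest half-integer monopoles do not commute.

**Lemma 3.** *Assume (P). Suppose that $r'\le r$ has $q(r')=1$ and $(e_i,r')=\epsilon_i$ on its support. Then for every spinor flux $\nu$ there is a spinor flux $\nu'$ with $\{V_\nu,V_{\nu'}\}\ne0$.*

*Proof.* Select $r_i'$ Cartan directions at node $i$. Write $\nu=\lambda/2+\mu$, with $\mu$ supported on the selected directions and $\lambda$ on the others. Put $\nu'=\lambda/2-\mu$.

Let $W'$ be the Weyl group of the quiver $r'$. The pairs in $W\nu\times W\nu'$ with sum $\lambda$ form the $W'$-orbit of $(\nu,\nu')$. A weight or root takes opposite signs on $\nu$ and $\nu'$ only if it involves selected directions alone. By (2.1), the coefficient of $u_\lambda$ in $\{V_\nu,V_{\nu'}\}$ is therefore a non-zero multiple of
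$$
\sum_{w\in W'}w\left(\partial_\mu R'_\mu\right), \tag{4.1}
$$
where $R'_\mu$ is computed in the quiver $r'$.

If $v\le r$ has $q(v)=1$ and $|v|>1$, then $\sum_iv_i(v,e_i)=2$. So some $i$ in the support has $(v,e_i)\ge1$, and (P) gives $q(v-e_i)=1$. The $n=|r'|$ selected directions can thus be ordered, at nodes $i_1,\dots,i_n$, so that each partial sum $v^{(k)}=e_{i_1}+\dots+e_{i_k}$ has $q=1$. Equivalently,
$$
(v^{(k-1)},e_{i_k})=-1\qquad(k>1). \tag{4.2}
$$

Let $z_k=2\mu_kx_k$ and $g_{kl}=(e_{i_k},e_{i_l})$. Up to a constant,
$$
R'_\mu=\prod_kz_k^{\epsilon_{i_k}-1}\prod_{k<l}(z_k+z_l)^{-g_{kl}}
=z_1\prod_{k<l}\left(1+\frac{z_l}{z_k}\right)^{-g_{kl}} .
$$
For the second equality, the extracted power of $z_k$ is $\epsilon_{i_k}-1-(e_{i_k},r'-v^{(k)})=(e_{i_k},v^{(k)})-1$. This is 1 for $k=1$ and 0 otherwise.

Expand in the region $|z_1|\gg\dots\gg|z_n|$, and let $c_j$ be the coefficient of $z_j$. It is a sum over increasing sequences from 1 to $j$, with a factor $-g_{kl}$ for each step. Hence
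$$
c_1=1,\qquad c_j=-\sum_{k<j}c_kg_{kj}.
$$
By (4.2) and induction, every $c_j$ equals 1.

Since $\partial_\mu=\frac12\sum_j\partial/\partial z_j$, the constant term of $\partial_\mu R'_\mu$ is $n/2$. The stabiliser of $\mu$ fixes this function, and every coset in $W'$ is represented by a change of signs. Sign changes preserve both the region and the constant term. So (4.1) is non-zero. ∎

The second lemma is an open-orbit argument in the spirit of [16]. It uses the following standard facts [16, 17]. The minimal nilpotent orbit of a simple Lie algebra has quaternionic dimension $h^\vee-1$, and no non-zero adjoint orbit is smaller. Its closure is normal. It is simply connected unless the algebra is $\mathfrak{sp}(k)$, $k\ge1$.

**Lemma 4.** *Let the $\Delta=1$ operators of a convergent theory form a semisimple Lie algebra $\mathfrak g=\bigoplus_a\mathfrak g_a$ with no symplectic factor. If $\sum_a(h_a^\vee-1)=|r|$, then $\mathcal C$ is the product of the minimal nilpotent orbit closures of the $\mathfrak g_a$.*

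*Proof.* The action of $\mathfrak g$ preserves the finite-dimensional graded pieces of $\mathbb C[\mathcal C]$, so it integrates to a group action. As $\mathcal C$ is irreducible, some point has a non-zero moment map in every factor. Its coadjoint orbit $\mathcal O$ has dimension at least $\dim\mathcal C$. The orbit $U$ of the point is therefore open, and $U\to\mathcal O$ is a finite covering.

The orbit $\mathcal O$ is dense in the image of the moment map, which is a cone. So $\mathcal O$ is stable under scaling and hence nilpotent. By dimension, it is the product of the minimal orbits. It is simply connected, so $U\cong\mathcal O$. Normality now gives
$$
\mathbb C[\overline{\mathcal O}]\subseteq\mathbb C[\mathcal C]\subseteq\mathbb C[U]=\mathbb C[\mathcal O]=\mathbb C[\overline{\mathcal O}].\qquad∎
$$

### 4.1 Free Theories

The quiver $\mathsf F_n$ has $|r|=n$, $\Phi(r)=1$ and $2^{n_D}=2n$. Its space $V$ of $\Delta=\frac12$ operators thus has dimension $2n$, and the bracket is a skew form on $V$. The kernel of this form is graded by topological charge, so it is spanned by some of the $V_\nu$. Lemma 3 with $r'=r$ shows that the kernel is zero.

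The derivations $\{X,\cdot\}$, for $X\in V$, commute and lower the degree. They integrate to an action of $V$ that covers the translations of $V^*$ under $\mathcal C\to V^*$. So $\mathcal C$ is the product of $V^*$ and a fibre. By dimension and irreducibility, the fibre is a point. Hence $\mathcal C(\mathsf F_n)\cong\mathbb H^n$, and its $\Delta=1$ operators form $\mathfrak{sp}(V)$.

Two subalgebras will be needed. Let $t$ be a $D_1$ node of $\mathsf F_n$. Its scalar $x_t$ acts on $V$ with eigenvalues $\pm\frac12$.

**(a)** The $\Delta=1$ operators with no flux at $t$ form the centraliser $\mathfrak{gl}_n$ of $x_t$. Its moment map is a matrix of rank one with trace proportional to $x_t$. For $n\ge2$, the quadratic Casimir of $\mathfrak{sl}_n$ is therefore a non-zero multiple of $x_t^2$.

**(b)** For $n\ge4$, let $y$ be the scalar of the $C_1$ node next to $t$. The unit monopoles at $t$ obey $u_+u_-\propto x_t^2-y^2$. With $x_t$, they span an $\mathfrak{sl}_2$ whose Casimir is $y^2$. Then $V=\mathbb C^2\otimes\mathbb C^n$, and the centraliser of this $\mathfrak{sl}_2$ is $\mathfrak{so}_n$.

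This $\mathfrak{so}_n$ consists exactly of the $\Delta=1$ operators of the framed quiver left by removing $t$ and the $C_1$. Those operators commute with $\mathfrak{sl}_2$ by (2.1). Conversely, an operator commuting with $x_t$ and $y^2$ has no flux at the two removed nodes. The only further direction with this property is $x_t$, which does not centralise $\mathfrak{sl}_2$.

The $\mathfrak{so}_n$ moment map is $X_+\wedge X_-$, where $X_\pm\in\mathbb C^n$. Its square $X_+^2X_-^2-(X_+\cdot X_-)^2$ is proportional to $y^2$. For $n=4$ its Pfaffian vanishes, so the two simple factors have equal Casimirs. Thus the Casimir of every simple ideal of $\mathfrak{so}_n$ is a non-zero multiple of $y^2$.

### 4.2 Minimal Orbits

The quivers in Table 3 have $\Phi(r)=2$. Their $\Delta=1$ operators form a $\mathbb Z_2$-graded Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Here $\mathfrak k$ comes from the integer lattice, and $\mathfrak p$ is spanned by the $2^{n_D}$ spinor monopoles.

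| Quiver | Rank | $\mathfrak k$ | $\dim\mathfrak p$ | $\mathfrak g$ |
|---|---|---|---|---|
| $\mathsf A(m,n)$ | $m+n-1$ | $\mathfrak{sl}_m\oplus\mathfrak{sl}_n\oplus\mathbb C$ | $2mn$ | $\mathfrak{sl}_{m+n}$ |
| $\mathsf D(m,n)$ | $m+n-3$ | $\mathfrak{so}_m\oplus\mathfrak{so}_n$ | $mn$ | $\mathfrak{so}_{m+n}$ |
| $\mathsf E_6$ | 11 | $\mathfrak{so}_{10}\oplus\mathbb C$ | 32 | $\mathfrak e_6$ |
| $\mathsf E_7$ | 17 | $\mathfrak{so}_{12}\oplus\mathfrak{sl}_2$ | 64 | $\mathfrak e_7$ |
| $\mathsf E_8$ | 29 | $\mathfrak{so}_{16}$ | 128 | $\mathfrak e_8$ |
| $\mathsf X_1$ | 16 | $\mathfrak{so}_9\oplus\mathfrak{so}_9$ | 32 | $\mathfrak f_4\oplus\mathfrak f_4$ |

*Table 3. The rank and $\dim\mathfrak p$ are read from the quiver. The two algebras are derived below.*

**The integer lattice.** In the first five rows, $\delta(v)=1$ means that $v_o=0$ and $q(v)=1$. Such a $v$ has connected support, so it lies in one component of $Q\setminus o$. Operators from different components commute.

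For $\mathsf A(m,n)$, (I2) and (a) give $\mathfrak{gl}_m$ and $\mathfrak{gl}_n$ with common centre $\mathbb Cx_o$. For $\mathsf D(m,n)$, (I2) and (b) give $\mathfrak{so}_m\oplus\mathfrak{so}_n$, where $\mathfrak{so}_2=\mathbb Cx_o$ if $m=2$.

In $\mathsf E_6,\mathsf E_7,\mathsf E_8$, one component is a balanced chain of $p=7,9,13$ nodes with two $D_1$ ends. It contains $\mathfrak{so}_{p+3}$ by Appendix A. The vectors with $q(v)=1$ are the intervals, each counted with a factor 2 for every end it contains. Adding the two scalars gives
$$
\tbinom{p+1}2+2p+1+2=\tbinom{p+3}2
$$
operators, so the chain contributes nothing more. The node $o$ adds $\mathbb Cx_o$ in $\mathsf E_6$, and the remaining $D_1$ adds $\mathfrak{sl}_2$ in $\mathsf E_7$.

For $\mathsf X_1$, Appendix A gives $\mathfrak{so}_9\oplus\mathfrak{so}_9\subseteq\mathfrak k$. The graph is the Dynkin diagram $D_8$, with positive roots $\varepsilon_i\pm\varepsilon_j$ numbered from the $D_1$ end. All but $\varepsilon_1+\varepsilon_2$ satisfy $v\le r$, giving 55 operators. Thirteen of these contain the $D_1$ node and are doubled. The roots $\varepsilon_1+\varepsilon_3$ and $\varepsilon_2+\varepsilon_3$ fill the $D_2$ node of the long leg, adding two and one more. With the $D_1$ scalar, the total is $55+13+3+1=72$. So the inclusion is an equality.

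**Semisimplicity.** Each of these quivers has a balanced node $i$, so $\Phi(r-e_i)=1$. A minimal $r'\le r-e_i$ with $\Phi(r')=1$ is convergent. By (P), it is balanced with $q(r')=1$. Lemma 3 therefore applies.

Suppose that $\mathfrak g$ has a non-zero radical. The last non-zero term $\mathfrak a$ of its derived series is an abelian ideal. It is preserved by all automorphisms, so it is graded by topological charge.

The intersection $\mathfrak a\cap\mathfrak k$ lies in the centre of $\mathfrak k$, which is zero or $\mathbb Cx_o$. Elements of an abelian ideal act nilpotently on $\mathfrak g$, whereas $x_o$ acts invertibly on $\mathfrak p$. Hence $\mathfrak a\cap\mathfrak k=0$. Then $\mathfrak a$ contains some $V_\nu$, and
$$
\{V_\nu,\mathfrak p\}\subseteq\mathfrak a\cap\mathfrak k=0 .
$$
This contradicts Lemma 3, so $\mathfrak g$ is semisimple.

**Identification.** In the first five rows, each minimal ideal of $\mathfrak k$ either contains a $D_1$ scalar or has Casimir proportional to $x_o^2$. Every element of $\mathfrak p$ carries flux at every node. By (2.1), no non-zero element of $\mathfrak p$ commutes with such an ideal. The symmetric pair $(\mathfrak g,\mathfrak k)$ is therefore irreducible. In Cartan's list [18], $\mathfrak k$ and $\dim\mathfrak p$ then determine $\mathfrak g$ as in Table 3.

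For $\mathsf X_1$, an irreducible pair would have $\mathfrak g=\mathfrak{so}_{18}$ and $\dim\mathfrak p=81$. So the pair is a sum of two pairs with fixed algebra $\mathfrak{so}_9$. Each has $\dim\mathfrak p\in\{0,9,16,36,44\}$. The only way to obtain 32 is $16+16$, which gives $\mathfrak f_4\oplus\mathfrak f_4$.

In every row, the rank equals $\sum_a(h_a^\vee-1)$. Lemma 4 now gives the 36 orbit closures of Table 2, and also
$$
\mathcal C(\mathsf X_1)\cong f_4\times f_4. \tag{4.3}
$$

### 4.3 Two Non-Minimal Theories

By (4.3), $\mathsf X_1$ is singular along $f_4\times0$ and $0\times f_4$. It is therefore not minimal.

Let $t$ be its $D_1$ node. The $\mathfrak{sl}_2$ spanned by $x_t,u_\pm$ projects injectively to at least one $\mathfrak f_4$ factor. So there is a singular point at which $u_+u_-\neq0$. The hypermultiplets attached to $t$ are massive there, and the $\mathrm{SO}(2)$ at $t$ can be removed by (I3).

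The rest of $\mathsf X_1$ is $(C_3;\ D_3C_2D_2C_1,\ D_2,\ D_2)$, which is dominated node by node by $\mathsf X_2$. Give the corresponding scalars of $\mathsf X_2$ the same values, and make all others generic. The residual theory is the same. By (I3), $\mathcal C(\mathsf X_2)$ is singular at a point other than its vertex.

### 4.4 Abelian Theories

A single $C_1$ node is not convergent. A single $D_1$ node is $\mathrm U(1)$ with $f$ flavours, whose Coulomb branch is $\mathbb C^2/\mathbb Z_f$ for $f\ge1$.

For $\mathsf Y$, the weights $\alpha=x_1+x_2$ and $\beta=x_1-x_2$ form a basis of the weight lattice. The hypermultiplets have charges $\alpha,\beta,\alpha\pm\beta$. Abelian mirror symmetry [11, 12] gives $\mathcal C=\mathbb H^4/\!/\!/\mathrm U(1)^2$ with charges
$$
(1,1),\quad(1,-1),\quad(1,0),\quad(0,1).
$$
Any two charges are linearly independent, so away from the origin the moment maps force at least three hypermultiplets to be non-zero. Any three charges generate $\mathbb Z^2$, so the action is free there. The vertex is singular because $\Phi(r)=3$. This is an isolated toric hyper-Kähler singularity of the kind studied in [20].

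Together with Proposition 1 and Section 3, this proves the Theorem. ∎

## 5 Outlook

Within the class considered here, the list of minimal quivers is now complete. Most $a_n$ and $d_n$ do not occur in it, and neither does $f_4$, although (4.3) shows that $f_4$ appears as a transverse slice. A subtraction algorithm for these theories must therefore use slices from outside the class.

The theorem concerns Coulomb branches only. For the 36 quivers of type $ADE$, the number of hypermultiplets minus the number of vector multiplets is $b\cdot r=1$. This agrees with the Kleinian Higgs branches found in [1], but the Higgs branches of the eleven new quivers are not determined here. Framed quivers, odd orthogonal nodes and general unitary nodes also remain to be classified.

Gluing $\mathsf F_{32}$ further up its long leg should give magnetic quivers for $\mathrm{Spin}(N)$ with spinors up to $N=10$. Wreathing or folding $\mathsf A(32,32)$ and $\mathsf D(4,32)$ should give orbits of types $C_{32}$ and $B_{17}$. Neither expectation is proved in this work.

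## Appendix A. Monopole Operators on Balanced Nodes

This appendix derives the balance rules used in Section 4.2. They are due to [15] for chains and [7] for forks. Quantum versions of the relations below appear in [14].

Let $i$ be a balanced node of an alternating tree with no charge-2 hypermultiplets. Put
$$
P(s)=s^{\epsilon_i}\prod_{j\sim i}\prod_b(s-x_{j,b}^2),\qquad K(s)=\prod_a(s-x_{i,a}^2).
$$
Balance says that $P/K^2\to1$ as $s\to\infty$. Let $\xi$ run over the $\pm x_{i,a}$, and write $u_\xi$ for the abelian monopole of unit flux in that direction. After a common rescaling,
$$
u_\xi u_{-\xi}=-\frac{P(\xi^2)}{4\xi^2K'(\xi^2)^2}.
$$

At a $D$ node, the bare monopole is $B_i=\sum_\xi u_\xi$. At a $C$ node, the same formula holds if $\xi$ also takes the value 0, with bubbling term
$$
u_0=\pm\frac{\prod_{j\sim i}\prod_bx_{j,b}}{K(0)},\qquad u_0^2=-\operatorname*{Res}_{s=0}\frac P{K^2}.
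$$
This term is the flux-zero part of the quasi-minuscule formula of [14], summed by residues, with a polynomial dropped.

Let $j\sim i$ also be balanced, and let $u_y$ be any term of $B_j$. From (2.1), including the cases in which a label is zero,
$$
\{u_\xi,u_y\}=\frac{u_\xi u_y}{\xi-y},\qquad
\{u_\xi,u_{\xi'}\}=-\frac{2u_\xi u_{\xi'}}{\xi-\xi'}\quad(\xi'\ne\pm\xi).
$$
With $H=\sum_\xi u_\xi/(\xi-y)$, it follows that
$$
\{B_i,\{B_i,u_y\}\}=\left(H^2+\{B_i,H\}\right)u_y .
$$
The terms $u_\xi^2$ with $\xi\ne0$ cancel. For $\xi'\neq\pm\xi$, the coefficient of $u_\xi u_{\xi'}$ is
$$
\frac2{(\xi-y)(\xi'-y)}-\frac2{\xi-\xi'}\left(\frac1{\xi'-y}-\frac1{\xi-y}\right)=0 .
$$
Each pair $\pm\xi\neq0$ contributes
$$
-\frac2\xi\,\partial_\xi\left(\frac{\xi^2u_\xi u_{-\xi}}{\xi^2-y^2}\right)
=\operatorname*{Res}_{s=\xi^2}\frac{P(s)}{(s-y^2)K(s)^2}.
$$
At a $C$ node, the remaining term $u_0^2/y^2$ is the residue of the same function at $s=0$. There is no pole at $s=y^2$, because $P(y^2)=0$. The residues therefore sum to 1, and
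$$
\{B_i,\{B_i,B_j\}\}=B_j\quad(i\sim j),\qquad \{B_i,B_j\}=0\quad(i\not\sim j). \tag{A.1}
$$

At a balanced $D_1$ node $t$ with neighbouring scalar $y$, one has $u_+u_-=-\frac14(x_t^2-y^2)$. This gives $\{x_t,\{x_t,B_t\}\}=B_t$ and $\{B_t,\{B_t,x_t\}\}=x_t$. The scalar $x_t$ commutes with all other $B_j$. So $x_t$ behaves in (A.1) as an extra vertex attached to $t$.

By Berman's theorem [19], the relations (A.1) present the fixed algebra of the Chevalley involution for the extended graph. This is $\mathfrak{so}_{k+1}$ for the Dynkin diagram $A_k$, and $\mathfrak{so}_k\oplus\mathfrak{so}_k$ for the Dynkin diagram $D_k$.

A chain of $p=7,9,13$ nodes with two $D_1$ ends extends to $A_{p+2}$. The resulting map from $\mathfrak{so}_{p+3}$ is non-zero, and hence injective. The graph of $\mathsf X_1$ extends to $D_9$. If either $\mathfrak{so}_9$ factor were in the kernel, the operators $B_i$ at the two short legs would be proportional. They carry flux on different nodes, so this map is injective too.

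## References

[1] M. Akhond, S. Bennett and A. Hanany, *Spin(N) Magnetic Quivers*, arXiv:2608.11482.

[2] A. Bourget, M. Sperling and Z. Zhong, *Decay and Fission of Magnetic Quivers*, arXiv:2312.05304.

[3] A. Bourget, Q. Lamouret, S. Moura Soysüren and M. Sperling, *Classifying Isolated Symplectic Singularities via 3d N=4 Coulomb Branches*, arXiv:2504.05373.

[4] C. Lawrie, L. Mansi, M. Sperling and Z. Zhong, *A Pathway to Decay and Fission of Orthosymplectic Quiver Theories*, arXiv:2412.15202.

[5] A. Bourget et al., *Magnetic Quivers from Brane Webs with O5 Planes*, arXiv:2004.04082; *Magnetic Lattices for Orthosymplectic Quivers*, arXiv:2007.04667.

[6] Z. Zhong, *Bifundamental and Trifundamental Quivers with trivial Higgs branches and nontrivial Coulomb branches*, arXiv:2612.00127.

[7] M. Sperling and Z. Zhong, *Balanced B and D-type orthosymplectic quivers – Magnetic quivers for product theories*, arXiv:2111.00026; Z. Zhong, *An exceptionally simple family of Orthosymplectic 3d N=4 rank-0 SCFTs*, arXiv:2411.12802.

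[8] O. Chacaltana and J. Distler, *Tinkertoys for the $D_N$ series*, arXiv:1106.5410.

[9] A. Hanany, R. Kalveks and G. Kumaran, *Quiver Polymerisation* (2024).

[10] S. Cremonesi, A. Hanany and A. Zaffaroni, *Monopole operators and Hilbert series of Coulomb branches of 3d N=4 gauge theories*, arXiv:1309.2657.

[11] M. Bullimore, T. Dimofte and D. Gaiotto, *The Coulomb Branch of 3d N=4 Theories*, arXiv:1503.04817.

[12] A. Braverman, M. Finkelberg and H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional N=4 gauge theories, II*, arXiv:1601.03586.

[13] A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin and R. Travkin, *Coulomb branches of noncotangent type*, arXiv:2201.09475.

[14] Y. Shen, C. Su and R. Xiong, *Quantized Coulomb Branches of Separated Cotangent Type and Orthosymplectic Quivers*, arXiv:2608.16091.

[15] D. Gaiotto and E. Witten, *S-Duality of Boundary Conditions in N=4 Super Yang-Mills Theory*, arXiv:0807.3720.

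[16] R. Brylinski and B. Kostant, *Nilpotent orbits, normality, and Hamiltonian group actions*, J. Amer. Math. Soc. 7 (1994) 269.

[17] D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras* (1993).

[18] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces* (1978), Chapter X.

[19] S. Berman, *On generators and relations for certain involutory subalgebras of Kac–Moody Lie algebras*, Comm. Algebra 17 (1989) 3165.

[20] Y. Namikawa, *A remark on isolated symplectic singularities with trivial local fundamental group*, arXiv:2309.13877.
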